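\documentclass[reprint,onecolumn,amsmath,amssymb,aps]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\begin{document}
\title{Cluster distribution and relative cluster entropy of fractional Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The \textit{relative cluster entropy} compares two sequences through the durations $\tau$ of the clusters cut out by a moving average of window $n$. Its analytical form has so far rested on an assumed power law with exponent $2-H$. We derive the duration law for fractional Brownian motions of every Hurst exponent $H\in(0,1)$. Uniformly from $\tau=1$ to any fixed multiple of $n$, the probability of a duration $\tau$ equals $p_H(\tau)F_H(\tau/n)$ up to a relative error $O(n^{-\delta})$. Here $p_H(\tau)\sim a_H\tau^{H-2}$ is a second difference of the expected maximum of the path, and $F_H$ is a positive continuous scaling function, which we identify. The large-window limit of the relative cluster entropy follows, with a rate. The \textit{minimum relative entropy} principle is shown to give a strongly consistent estimate of $H$ for every window. Finally, we prove that the closed formula of Carbone and Ponta is exact in the limit where short clusters are discarded, and that otherwise its error can be arbitrarily large.
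\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}
Relative entropy measures the information lost when data are described by a model, and is used for this purpose in fields ranging from climate prediction to turbulence \cite{kleeman,granero}. It weighs the logarithm of the probability of each single outcome. Its evaluation therefore requires pointwise knowledge of both distributions. For heavy-tailed quantities in complex systems such knowledge is rare, and a fitted power law commonly takes its place \cite{clauset}.

The \textit{cluster entropy} is a case in point. A sequence is partitioned by its crossings with a moving average of window $n$. For a fractional Brownian motion (\textit{fBm}), Carbone, Castelli and Stanley proposed, from scaling arguments and simulations, that the cluster durations are distributed as $\tau^{H-2}F(\tau/n)$ \cite{ccs}. The exponent is that of the return-time law of Ding and Yang \cite{ding}, and the cut-off is usually modelled by $e^{-\tau/n}$ \cite{chrom}. Carbone and Ponta \cite{cp} introduced the \textit{relative cluster entropy}, the Kullback-Leibler divergence between two duration distributions, and selected the Hurst exponent by minimization. For pure power laws on $[1,\infty)$ with exponents $2-H_1$ and $2-H_2$ they obtained
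\begin{equation}
\D_*(H_1,H_2)=\log\frac{1-H_1}{1-H_2}+\frac{H_1-H_2}{1-H_1}.
\label{pareto}
\end{equation}
The same expression underlies a later study of volatility \cite{pc}.

Rigorous results on related questions have advanced considerably. Molchan proved that an \textit{fBm} stays below a fixed level up to time $T$ with probability $T^{H-1+o(1)}$ \cite{molchan}. Discrete time was treated in \cite{agp}, and the gaps of the zero set in continuous time in \cite{monch1}. The sharp form $CT^{H-1}$ was recently obtained by M\"onch for $H<1/2$ \cite{monch2}, and by Hashorva and Novikov for all $H$ with a power-law error \cite{hn}. These are estimates of cumulative probabilities. They do not give the probability of one duration of a sampled path, and they do not involve the moving average. Pointwise first-passage asymptotics are available for random walks \cite{vw}, where the proofs use independence of the increments. To our knowledge, neither the scaling law of \cite{ccs} nor the validity of Eq.~(\ref{pareto}) for actual clusters has been proved.

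In this work we prove the scaling law pointwise, for all $H$, and deduce the relative cluster entropy from it. The main step is a comparison of two clusters of slightly different durations. One is turned into the other by deleting a stretch of the driving noise and repairing the path with two small shifts. This shows that the duration probabilities vary slowly enough to be recovered from their local averages.

The paper is arranged as follows. Section~\ref{sec:methods} derives the duration law, the relative cluster entropy and the consistency of the minimum principle. Section~\ref{sec:discussion} passes to continuous power laws, determines the status of Eq.~(\ref{pareto}) and of the exponential cut-off, and lists the questions left open.

\section{Methods and Results}
\label{sec:methods}
We begin with the definitions. Let $x_t$, $t\in\mathbb R$, be an \textit{fBm} with $x_0=0$ and $\E(x_t-x_s)^2=|t-s|^{2H}$. For an integer $n\ge2$ put
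\begin{equation}
(\mathsf Af)_t=\frac1n\sum_{i=0}^{n-1}f_{t-i},\qquad \epsilon_t=x_t-(\mathsf Ax)_t .
\end{equation}
At integer times, $\epsilon_t$ is a stationary Gaussian sequence whose spectral density is positive almost everywhere. It is therefore ergodic, with nondegenerate finite-dimensional laws. A \textit{cluster} is a maximal run of integer times on which $\epsilon_t$ has constant sign, and its \textit{duration} $\tau$ is the number of these times. Set $G_n(k)=\Pr(\epsilon_1>0,\dots,\epsilon_k>0)$. By stationarity,
\begin{equation}
g_n(k)\equiv\Pr(\epsilon_0<0;\ \epsilon_1,\dots,\epsilon_k>0;\ \epsilon_{k+1}<0)=G_n(k)-2G_n(k+1)+G_n(k+2).
\label{second}
\end{equation}
This is the discrete form of a classical relation for zero crossings \cite{lh}. By ergodicity and sign symmetry, the cluster frequencies of a long sample converge almost surely to
\begin{equation}
P_H(\tau,n)=g_n(\tau)/\nu_n,\qquad \nu_n=\Pr(\epsilon_0<0<\epsilon_1)=G_n(1)-G_n(2).
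\end{equation}

Two functions describe this distribution. The first is built from the expected maxima $M_k=\E\max_{j=0,\dots,k}x_j$, whose link with persistence is the basis of \cite{molchan,agp}:
\begin{equation}
p_H(\tau)=\sqrt{2\pi}\,(2M_\tau-M_{\tau-1}-M_{\tau+1})
=\sqrt{2\pi}\;\E\Big[\min(x_0,x_{\tau+1})-\max_{1\le j\le\tau}x_j\Big]_+ .
\label{p}
\end{equation}
The second equality follows from stationarity of the increments and the identity $u\vee w+v\vee w-w-u\vee v\vee w=(u\wedge v-w)_+$. It shows that $p_H>0$ and that $M_k$ is concave. Moreover $M_1=1/\sqrt{2\pi}$, and by self-similarity $M_k/k^H\to\mu_H\equiv\E\max_{[0,1]}x_t$. Hence $\sum_{\tau\ge1}p_H(\tau)=1$.

The second function is built from $z_t=x_t-\int_{t-1}^tx_u\,du$ and $G(s)=\Pr(z_t>0\text{ for }0\le t\le s)$:
\begin{equation}
F_H(s)=\frac{s^{2-H}\,G''(s)}{H(1-H)\gamma_H},\qquad \gamma_H=\mu_H\sqrt{\frac{H+1}{\pi}} .
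\label{F}
\end{equation}
The existence of $G''$ is part of our main result. Throughout, $\kappa=\min(H,1-H)$.

\begin{theorem}
\label{thm:law}
Let $H\in(0,1)$ and $\delta=\kappa^3/64$. The function $G$ is twice continuously differentiable on $(0,\infty)$. The function $F_H$ is strictly positive, and $F_H(s)=1+O(s^\delta)$ as $s\to0$. For every $S\ge1$, uniformly in $n\ge2$ and $1\le\tau\le Sn$,
\begin{equation}
P_H(\tau,n)=p_H(\tau)\,F_H(\tau/n)\,\big[1+O(n^{-\delta})\big].
\label{law}
\end{equation}
Furthermore,
\begin{equation}
p_H(\tau)=a_H\,\tau^{H-2}\big[1+O(\tau^{-\delta})\big],\qquad a_H=\sqrt{2\pi}\,H(1-H)\mu_H .
\label{power}
\end{equation}
\end{theorem}

The proof takes three lemmas. Below, $C$ and $c$ are positive constants that may change from line to line. They and the $O$ terms may depend on the Hurst exponents and on $S$, but not on $n$ or on the durations. Expanding the variance gives
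\begin{equation}
\sigma_n^2\equiv\E\epsilon_t^2=\frac1{n^2}\sum_{j=1}^{n-1}j^{2H+1}=\frac{n^{2H}}{2H+2}\big[1+O(1/n)\big],
\label{sigma}
\end{equation}
and the triangle inequality gives $\mathrm{sd}(\epsilon_t-\epsilon_s)\le2|t-s|^H$, where sd is the standard deviation.

We use the representation of Mandelbrot and Van Ness \cite{mvn},
\begin{equation}
x_t=\int[K(t-u)-K(-u)]\,dW_u,\qquad K(u)=c_Hu_+^{H-1/2},
\end{equation}
with $W$ a two-sided Brownian motion. A \textit{shift} by $v\in L^2(\mathbb R)$ replaces $dW_u$ by $dW_u+v(u)du$. By the Cameron-Martin formula \cite{bogachev}, the shifted image $E+v$ of an event $E$ has probability $\E[1_E\exp(-\int v\,dW-\|v\|^2/2)]$. Consequently, for every $y>0$,
\begin{equation}
\Pr(E+v)\ge e^{-y\|v\|-\|v\|^2/2}\big[\Pr(E)-e^{-y^2/2}\big],\qquad |\Pr(E+v)-\Pr(E)|\le\|v\| .
\label{cm}
\end{equation}
Bounds of this kind are a standard tool in persistence problems \cite{ad}. We only need shifts that produce the tent functions $T_{t_0,w}(t)=(1-|t-t_0|/w)_+$.

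\begin{lemma}
\label{lem:tent}
For $w,\Lambda>0$ there is a shift $v$, vanishing before time $t_0-w$, that adds $T_{t_0,w}(t)$ to $\epsilon_t$ for all $t\le t_0-w+\Lambda$ and satisfies $\|v\|\le C(1+\Lambda/n)w^{-H}$.
\end{lemma}

\textit{Proof.} The convolution of $K$ with $u_+^{1/2-H}$ is a positive multiple of $u_+$. Hence $K*v_0=T_{t_0,w}$ for
\[
v_0(u)=Cw^{-1}\big[(u-t_0+w)_+^{1/2-H}-2(u-t_0)_+^{1/2-H}+(u-t_0-w)_+^{1/2-H}\big].
\]
This function is square integrable, and by scaling $\|v_0\|=Cw^{-H}$. Let $v=\sum_{i\ge0}\mathsf A^iv_0$ up to time $t_0-w+\Lambda$, and $v=0$ afterwards. Both $K*$ and $\mathsf A$ are causal and they commute, so up to that time the shift adds $(1-\mathsf A)(K*v)=T_{t_0,w}$ to $\epsilon_t$.

Let $\Sigma_i$ be a sum of $i$ independent uniform variables on $\{0,\dots,n-1\}$. Since $\mathsf A^i$ averages translations by $\Sigma_i$, we have $\|v\|\le\|v_0\|\sum_{i\ge0}\Pr(\Sigma_i\le\Lambda)$. By Wald's identity the last sum is at most $2+4\Lambda/n$. $\square$

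The \textit{plateau} $2T_{0,2L}-T_{0,L}$ equals $1$ on $[0,L]$. It can thus be added to $\epsilon_t$ on that interval by a shift of norm at most $C(1+L/n)L^{-H}$.

The next lemma gives the cumulative probabilities.

\begin{lemma}
\label{lem:cum}
The following estimates hold:
\begin{align}
\sqrt{2\pi}\,\sigma_n\big[\tfrac12-G_n(k+1)\big]&=M_k+O\big(k^H(k/n)^\kappa\big), && 0\le k\le n, \label{cumA}\\
G_n(k)&=G(s)+O\big(n^{-H}\sqrt{\log n}\big), && k\ge1,\ \ 0<s\le S,\ \ |k-sn|\le3, \label{cumB}\\
\tfrac12-G(s)&=\gamma_Hs^H\big[1+O(s^\kappa)\big], && 0<s\le1. \label{cumC}
\end{align}
\end{lemma}

\textit{Proof.} Write $\epsilon_t=\rho_t\epsilon_0+U_t$ with $U$ independent of $\epsilon_0$. For $0\le t\le k$ we have $1-\rho_t\le C(k/n)^{2H}$. Equation~(\ref{cumA}) is trivial when $k/n$ is bounded away from zero, so we may assume $\rho_t\ge1/2$. Put $V=\max_{0\le t\le k}(-U_t/\rho_t)$, which is nonnegative because $U_0=0$. Then
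\[
\tfrac12-G_n(k+1)=\Pr(0<\epsilon_0\le V)=\frac{\E V}{\sqrt{2\pi}\,\sigma_n}+O\Big(\frac{\E V^3}{\sigma_n^3}\Big).
\]
Now
\[
U_t=x_t-\frac1n\sum_{i=1}^t(x_i-x_{i-n})+(1-\rho_t)\epsilon_0 .
\]
In $L^3$, the maxima over $t\le k$ of the absolute values of these three terms are $O(k^H)$, $O(kn^{H-1})$ and $O(k^{2H}n^{-H})$. Hence $V$ differs from $\max_{0\le t\le k}(-x_t)$ by $O(k^H(k/n)^\kappa)$ in $L^3$, and Eq.~(\ref{cumA}) follows.

By self-similarity, $G(s)$ is the probability that $x_t-n^{-1}\int_{t-n}^tx_u\,du$ is positive on $[0,sn]$. Let $\omega$ be the largest value of $|x_t-x_u|$ with $|t-u|\le5$ and $t,u\in[-n-5,Sn+5]$. The minimum of the above process on $[0,sn]$ is within $2\omega$ of $\min_{1\le t\le k}\epsilon_t$. Gaussian concentration and a union bound give $\omega\le C\sqrt{\log n}$ outside an event of probability $O(1/n)$. A plateau with $L=(S+3)n$ and Eq.~(\ref{cm}) give
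\[
\Big|\Pr\Big(\min_{1\le t\le k}\epsilon_t>\lambda\Big)-G_n(k)\Big|\le C|\lambda|n^{-H}
\]
for all real $\lambda$. This proves Eq.~(\ref{cumB}).

Equation~(\ref{cumC}) follows by letting $n\to\infty$ in Eq.~(\ref{cumA}) with $k=\lfloor sn\rfloor$. $\square$

The error in Eq.~(\ref{cumB}) is far larger than $g_n(k)$, which is of order $n^{-2}$ for $k\approx n$. It therefore cannot be inserted into Eq.~(\ref{second}). The following comparison overcomes this difficulty.

\begin{lemma}
\label{lem:cut}
Let $8\le k\le Sn$, $1\le d\le k/4$ and $\eta=d/k$. If $\{k_1,k_2\}=\{k,k+d\}$, in either order, then
\begin{equation}
g_n(k_1)\ge n^{-C\eta^\kappa}g_n(k_2)-Cn^{-10}.
\label{harnack}
\end{equation}
\end{lemma}

\textit{Proof.} Take a Brownian noise $W'$ and obtain $W$ by deleting the stretch $(0,d]$. Thus $dW_u=dW'_u$ for $u<0$, and $dW_u=dW'_{u+d}$ for $u>0$. The two noises drive \textit{fBms} $x,x'$ with residuals $\epsilon,\epsilon'$, and $\epsilon'_t=\epsilon_t$ for $t\le0$. Let $\mathcal B$ be the $\sigma$-field generated by $W'$ up to time $d$. It is independent of the common future $(W_u)_{u>0}$.

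Put $\beta_t=x'_{t+d}-x_t$. For $t\le0$ this is an increment of $x'$, with variance $d^{2H}$. For $t\ge0$ the common future cancels:
\[
\beta_t=\int_{-\infty}^0[K(t+d-u)-K(t-u)]\,dW'_u+\int_0^dK(t+d-u)\,dW'_u .
\]
The first integral has variance at most $\E x_d^2=d^{2H}$, and the second has variance $C[(t+d)^{2H}-t^{2H}]$. Hence
\[
\mathrm{sd}(\beta_t)\le Ck^H\eta^\kappa\qquad\text{for all }t\le k .
\]
For $t\ge k/4$, the bounds $|K'(u)|\le Cu^{H-3/2}$ and $|K''(u)|\le Cu^{H-5/2}$ give
\[
\E(\beta_{t+1}-\beta_t)^2\le C(d^2t^{2H-4}+d\,t^{2H-3})\le C\eta k^{2H-2}.
\]
The mismatch $e_t=\epsilon'_{t+d}-\epsilon_t=\beta_t-(\mathsf A\beta)_t$ is $\mathcal B$-measurable, and
\[
e_{t+1}-e_t=\beta_{t+1}-\beta_t-(\beta_{t+1}-\beta_{t+1-n})/n .
\]
Since $k\le Sn$, we obtain $\mathrm{sd}(e_t)\le Ck^H\eta^\kappa$ for $t\le k$, and $\mathrm{sd}(e_{t+1}-e_t)\le Ck^{H-1}\eta^\kappa$ for $k/4\le t<k$.

Let $\ell=\lfloor(k+1)/2\rfloor$ and $r=k+1-\ell$, so that both lie in $[k/2,k]$. Put $\lambda=C_1k^H\eta^\kappa\sqrt{\log n}$. Let $\Omega\in\mathcal B$ be the event that, at integer times,
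\[
|e_t|\le\lambda\quad(-d\le t\le r),\qquad |e_{t+1}-e_t|\le\lambda/k\quad(r/2\le t<r).
\]
For $C_1$ large, a union bound gives $\Pr(\Omega^c)\le Cn^{-10}$. Define $\bar e_t=e_t-e_rT_{r,r}(t)$, where $T_{r,r}(t)=t_+/r$ for $t\le r$. On $\Omega$ we have $|\bar e_t|\le2\lambda$. For $t\ge r/2$ we also have $|\bar e_t|\le|e_t-e_r|+|e_r|(r-t)/r\le2\lambda(r-t)/r$. Therefore
\begin{equation}
|\bar e_t|\le4\lambda\min\{1,(r-t)/r\},\qquad -d\le t\le r .
\label{ebar}
\end{equation}

Let $E$ be the event that $\epsilon_t$ is negative at $-\ell$ and $r$ and positive between them. Let $E'$ be the same event for $\epsilon'_t$, with endpoints $-\ell$ and $r+d$. Their probabilities are $g_n(k)$ and $g_n(k+d)$. We map $E\cap\Omega$ into $E'$ by two shifts.

The first shift acts on the common future only. By Lemma~\ref{lem:tent} it can be chosen to add $-e_rT_{r,r}(t)$ to both $\epsilon_t$ and $\epsilon'_{t+d}$ for $t\le r$. Given $\mathcal B$ it is deterministic, and on $\Omega$ its norm is at most $C\eta^\kappa\sqrt{\log n}$. After it, the new value of $\epsilon'_t$ is the old value of $\epsilon_t$ for $t\le0$. For $0<t\le r+d$ it is the old value of $\epsilon_{t-d}+\bar e_{t-d}$.

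Let $\psi$ be the tent of height one with base $[-\ell,r+d]$. Its half-width lies in $[k/2,k]$, so $\psi(t)\ge\min\{1/2,(r+d-t)/k\}$ for $0<t\le r+d$. By Eq.~(\ref{ebar}), $|\bar e_{t-d}|\le8\lambda\psi(t)$ on this range. Since $d<\ell$, the first shift maps $E\cap\Omega$ into
\[
\widehat E=\{\epsilon'_{-\ell}<0,\ \ \epsilon'_{r+d}<0,\ \ \epsilon'_t>-8\lambda\psi(t)\text{ for }-\ell<t<r+d\}.
\]
The second shift is deterministic and adds $8\lambda\psi$ to $\epsilon'$. It maps $\widehat E$ into $E'$, and its norm is also at most $C\eta^\kappa\sqrt{\log n}$.

Apply Eq.~(\ref{cm}) with $y=\sqrt{20\log n}$, conditionally on $\mathcal B$ for the first shift and unconditionally for the second. This gives Eq.~(\ref{harnack}) with $k_1=k+d$.

For the other order, start from $E'\cap\Omega$ and let the first shift add $+e_rT_{r,r}$. The new value of $\epsilon_t$ is the old value of $\epsilon'_t$ for $t\le0$, and the old value of $\epsilon'_{t+d}-\bar e_t$ for $0<t\le r$. The argument then applies with the tent of base $[-\ell,r]$. $\square$

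\medskip
\textit{Proof of Theorem~\ref{thm:law}.} Put $\theta=\kappa/8$ and $b=\kappa^2/32$, so that $\delta=\kappa b/2$. It suffices to treat large $n$. Define
\[
\Gamma_n(s)=s^{2-H}n^2g_n(\lfloor sn\rfloor).
\]

\textit{Convergence.} Let $n^{\theta-1}\le s\le S$, $y=sn^{-b}$ and $n\le n'\le2n$. With $k=\lfloor sn'\rfloor$ and $L=\lfloor yn'\rfloor$, Eq.~(\ref{second}) gives
\begin{equation}
\sum_{i,j=0}^{L-1}g_{n'}(k+i+j)=G_{n'}(k)-2G_{n'}(k+L)+G_{n'}(k+2L).
\label{avg}
\end{equation}
By Lemma~\ref{lem:cut}, each term on the left equals $g_{n'}(k)[1+O(n^{-\kappa b}\log n)]+O(n^{-10})$. Also $L/(yn')=1+O(n^{b-\theta})$. Multiply Eq.~(\ref{avg}) by $s^{2-H}y^{-2}$. By Eq.~(\ref{cumB}), the right side becomes
\[
\Xi(s,y)\equiv s^{2-H}y^{-2}\,[G(s)-2G(s+y)+G(s+2y)]
\]
up to an error $O(n^{2b}(sn)^{-H}\sqrt{\log n})$. This error is $O(n^{-\delta})$, because $sn\ge n^\theta$ and $\theta H\ge4b$. Thus
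\begin{equation}
1+\Gamma_{n'}(s)=[1+\Xi(s,y)]\,[1+O(n^{-\delta})].
\label{xi}
\end{equation}
Since $\Xi(s,y)$ does not depend on $n'$, the values of $\log(1+\Gamma_{n'}(s))$ for $n\le n'\le2n$ agree within $O(n^{-\delta})$. Summing these differences along $n,2n,4n,\dots$ shows that a limit $\Gamma(s)\ge0$ exists for every $s>0$, with
\begin{equation}
1+\Gamma_n(s)=[1+\Gamma(s)]\,[1+O(n^{-\delta})],\qquad n^{\theta-1}\le s\le S .
\label{gamma}
\end{equation}

\textit{Identification.} On compact subsets of $(0,\infty)$ the convergence is uniform, and the jumps of $\Gamma_n$ tend to zero by Lemma~\ref{lem:cut} with $d=1$. So $\Gamma$ is continuous. Letting the window tend to infinity in Eq.~(\ref{avg}) with $s,y$ fixed gives
\[
G(s)-2G(s+y)+G(s+2y)=\int_0^y\!\!\int_0^y\varphi(s+u+u')\,du\,du',\qquad \varphi(s)=s^{H-2}\Gamma(s).
\]
The difference between $G$ and a second antiderivative of $\varphi$ is locally bounded and has vanishing second differences, so it is affine. Hence $G''=\varphi$.

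For small $s$ choose $n=\lceil s^{-2}\rceil$. By Eq.~(\ref{cumC}),
\[
\Xi(s,sn^{-b})=H(1-H)\gamma_H+O(n^{-b})+O(n^{2b}s^\kappa).
\]
Both errors are $O(n^{-\delta})$. Equations~(\ref{xi}) and (\ref{gamma}) then give $\Gamma(s)=H(1-H)\gamma_H+O(s^{2\delta})$, that is, $F_H(s)=1+O(s^{2\delta})$.

\textit{Positivity.} Suppose that $\Gamma$ has a zero, and let $s_0>0$ be the smallest one. By Eq.~(\ref{gamma}), $g_n(\lfloor s_0n\rfloor)=O(n^{-2-\delta})$. Fix $s<s_0$ so close to $s_0$ that, for large $n$, Lemma~\ref{lem:cut} applies to $\lfloor sn\rfloor$ and $\lfloor s_0n\rfloor$ with $C\eta^\kappa\le\delta/2$. Then $g_n(\lfloor sn\rfloor)=O(n^{-2-\delta/2})$, so $\Gamma(s)=0$. This is a contradiction, and $\Gamma$ is bounded above and below on $(0,S]$.

\textit{Matching.} Equation~(\ref{cumA}) with $k=1$ gives $\nu_n=(2\pi\sigma_n)^{-1}[1+O(n^{-\kappa})]$. Together with Eqs.~(\ref{sigma}) and (\ref{gamma}), this yields
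\begin{equation}
P_H(\tau,n)=a_H\tau^{H-2}F_H(\tau/n)\,[1+O(n^{-\delta})],\qquad n^\theta\le\tau\le Sn .
\label{outer}
\end{equation}
For short clusters, the second difference of Eq.~(\ref{cumA}) gives $P_H(\tau,n)=p_H(\tau)+O(\tau^H(\tau/n)^\kappa)$. Hence
\begin{equation}
P_H(\tau,n)=p_H(\tau)+O(\tau^{H-2}n^{-\kappa/2}),\qquad 1\le\tau\le2n^\theta .
\label{inner}
\end{equation}
In the latter range $F_H(\tau/n)=1+O(n^{-\delta})$. For large $\tau$, the choice $n=\lfloor\tau^{1/\theta}\rfloor$ satisfies both conditions. It gives $p_H(\tau)=a_H\tau^{H-2}[1+O(\tau^{-\delta/\theta})]$, which implies Eq.~(\ref{power}). As $p_H>0$, we have $p_H(\tau)\asymp\tau^{H-2}$ for all $\tau\ge1$. Equation~(\ref{law}) now follows from Eq.~(\ref{inner}) for $\tau\le n^\theta$, and from Eq.~(\ref{outer}) for $\tau\ge n^\theta$. $\square$

\medskip
The relative entropy also receives contributions from clusters much longer than the window. Rough bounds suffice for these.

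\begin{lemma}
\label{lem:tail}
For all $n\ge2$,
\begin{align}
g_n(k)&\ge\exp\big[-C(1+k/n)^2\log^3(n+k)\big], && k\ge1, \label{lower}\\
\sum_{\tau\ge k}P_H(\tau,n)&\le Cn^{H-1}\exp\big[-c(k/n)^{1-H}\big], && k\ge n. \label{upper}
\end{align}
The constant in Eq.~(\ref{lower}) is uniform for $H$ in compact subsets of $(0,1)$.
\end{lemma}

\textit{Proof.} Let $L=k+1$ and $d_t=\min(t,L-t)$. By \v Sid\'ak's inequality \cite{sidak},
\[
\Pr(|\epsilon_0|\le1,\,|\epsilon_L|\le1)\ge\Pr(|\epsilon_0|\le1)^2\ge cn^{-2}.
\]
Take $\lambda=C\sqrt{\log(n+k)}$ with $C$ large, and apply a union bound to $\epsilon_t-\epsilon_0$ and $\epsilon_t-\epsilon_L$. With probability at least $cn^{-2}/2$ we then have $|\epsilon_0|,|\epsilon_L|\le1$ and $|\epsilon_t|\le2\lambda d_t^H$ for $0<t<L$. Consider
\[
f=-2(T_{0,1}+T_{L,1})+5\lambda\sum_ww^H(T_{w,w}+T_{L-w,w}),
\]
where $w$ runs over $L/2$ and the powers $1,2,4,\dots$ below $L/2$. We have $f(0)=f(L)=-2$. For integers $0<t<L$, the smallest $w\ge d_t$ contributes at least $\frac52\lambda d_t^H$ to $f(t)$. Adding $f$ therefore produces the event in Eq.~(\ref{second}). By Lemma~\ref{lem:tent}, the required shift has norm at most $C(1+k/n)\lambda\log(n+k)$. Equation~(\ref{cm}) with $y=C\sqrt{\log n}$ gives Eq.~(\ref{lower}). The constants used, including that of Lemma~\ref{lem:tent}, are locally bounded in $H$.

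Next, $\epsilon_t$ is a combination of the last $n-1$ unit increments of $x$, with coefficients in $[0,1]$. Their covariance at lag $j$ is $O(j^{2H-2})$, so $|\E\epsilon_0\epsilon_{jn}|\le Cn^{2H}(1+j)^{2H-2}$. With $J=\lfloor k/n\rfloor$, the covariance matrix of $(\epsilon_n,\epsilon_{2n},\dots,\epsilon_{Jn})$ thus has norm at most $Cn^{2H}J^H$.

The sum of the negative parts of these $J$ variables has mean $J\sigma_n/\sqrt{2\pi}$. As a function of a standard Gaussian vector, it is Lipschitz with constant $Cn^HJ^{(1+H)/2}$. It vanishes when all the variables are positive, so Gaussian concentration gives $G_n(k)\le\exp(-cJ^{1-H})$. Since $G_n$ is convex, the left side of Eq.~(\ref{upper}) is
\[
\frac{G_n(k)-G_n(k+1)}{\nu_n}\le\frac{2G_n(\lceil k/2\rceil)}{k\,\nu_n}.
\]
The bound $\nu_n\ge cn^{-H}$ completes the proof. $\square$

\medskip
We can now evaluate the relative cluster entropy. Let the data have exponent $H_1$ and the model exponent $H_2$. Denote by $P^{(m)}$ and $Q^{(m)}$ the distributions $P_{H_1}(\cdot,n)$ and $P_{H_2}(\cdot,n)$ conditioned on $\tau\ge m$, and put
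\begin{equation}
\D_{n,m}=\sum_{\tau\ge m}P^{(m)}(\tau)\log\frac{P^{(m)}(\tau)}{Q^{(m)}(\tau)} .
\end{equation}
For $m=1$ this is the contribution of the window $n$ to the measure of \cite{cp}. Define $\D_{\infty,m}$ in the same way from $p^{(m)}$ and $q^{(m)}$, the conditioned versions of $p_{H_1}$ and $p_{H_2}$. For such pairs, $\delta$ denotes the smaller of the two exponents in Theorem~\ref{thm:law}.

\begin{theorem}
\label{thm:entropy}
Uniformly in $1\le m\le n/2$,
\begin{equation}
\D_{n,m}=\D_{\infty,m}+O\big((m/n)^\delta\log^3n\big).
\label{rate}
\end{equation}
In particular, with $p_H$ given by Eq.~(\ref{p}),
\begin{equation}
\lim_{n\to\infty}\D_{n,1}=\sum_{\tau\ge1}p_{H_1}(\tau)\log\frac{p_{H_1}(\tau)}{p_{H_2}(\tau)}<\infty .
\label{exact}
\end{equation}
\end{theorem}

\textit{Proof.} For $\tau\le n$ and either exponent, Theorem~\ref{thm:law} shows that $P_H(\tau,n)/p_H(\tau)$ is bounded above and below and equals $1+O((\tau/n)^\delta)$. Sum over $\tau\ge m$, using Eq.~(\ref{upper}) and $\delta<1-H$. The normalizing masses of $P_H$ and $p_H$ are both of order $m^{H-1}$, and their ratio is $1+O((m/n)^\delta)$.

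For $m\le\tau\le n$, the ratios $P^{(m)}/p^{(m)}$ and $Q^{(m)}/q^{(m)}$ are therefore $1+O((\tau/n)^\delta)$, and their logarithms are $O((\tau/n)^\delta)$. By Eq.~(\ref{power}), $p^{(m)}(\tau)\asymp m^{-1}(\tau/m)^{H_1-2}$ and $|\log(p^{(m)}/q^{(m)})|\le C[1+\log(\tau/m)]$. The terms with $\tau\le n$ in $\D_{n,m}$ thus add up to $\D_{\infty,m}$ within
\[
C\sum_{\tau\ge m}\frac1m\Big(\frac\tau m\Big)^{H_1-2}\Big(\frac\tau n\Big)^\delta\Big[1+\log\frac\tau m\Big]=O\big((m/n)^\delta\big).
\]
This sum also bounds the terms with $\tau>n$ in $\D_{\infty,m}$.

For $\tau>n$, each of $P^{(m)}(\tau)$ and $Q^{(m)}(\tau)$ lies between the bound (\ref{lower}) and $1$. Hence $|\log(P^{(m)}/Q^{(m)})|\le C(\tau/n)^3\log^3n$. By Eq.~(\ref{upper}), these terms contribute $O((m/n)^{1-H_1}\log^3n)$. $\square$

\medskip
We turn to the \textit{minimum relative entropy} principle. Let $\widehat P_N(\tau,n)$ be the frequencies of the complete clusters in a sample $x_1,\dots,x_N$ with exponent $H_1$. Fix a compact interval $I\subset(0,1)$ containing $H_1$ and a nonempty finite set $\mathcal W$ of windows $n\ge2$. Let $\widehat H_N$ be any minimizer over $H\in I$ of
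\begin{equation}
\sum_{n\in\mathcal W}\sum_{\tau\ge1}\widehat P_N(\tau,n)\log\frac{\widehat P_N(\tau,n)}{P_H(\tau,n)} .
\label{crit}
\end{equation}
Here the divergence itself is minimized, whereas \cite{cp} minimizes the mean square of its components.

\begin{theorem}
For every $n\ge2$, the mean cluster duration is strictly increasing in $H$. Moreover $\widehat H_N\to H_1$ almost surely as $N\to\infty$.
\end{theorem}

\textit{Proof.} The mean duration is $1/(2\nu_n)=\pi/\arccos\rho_1$, where $\rho_1$ is the correlation of $\epsilon_0$ and $\epsilon_1$. We have $\epsilon_1-\epsilon_0=x_1-x_0-(x_1-x_{1-n})/n$. With $\xi=2H-1$, Eq.~(\ref{sigma}) then gives
\[
2(1-\rho_1)=\frac{n(n-1)\,\phi(\xi)}{\sum_{j=1}^{n-1}j^{\xi+2}},\qquad \phi(\xi)=1+(n-1)^\xi-n^\xi>0 .
\]
For $n=2$ this is $4-4^H$, which is decreasing, as exploited by the zero-crossing estimator \cite{sinn}.

Let $n\ge3$. The logarithmic derivative of the denominator is a weighted mean of $\log j$ in which $j=1$ has weight at most $1/3$. It is therefore at least $\frac23\log2$. For the numerator,
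\[
\phi'(\xi)=-\int_{n-1}^nu^{\xi-1}(1+\xi\log u)\,du ,
\]
which is negative for $\xi\ge0$. For $\xi<0$ we have $\phi\ge1$. Since $e^{-y}(y-1)\le e^{-2}$ for all $y$, we also have $\phi'\le e^{-2}\log\frac32<\frac23\log2$. So $\rho_1$ is strictly increasing in $H$, and distinct exponents give distinct duration laws.

Fix $n\in\mathcal W$. By Eq.~(\ref{upper}) the durations have a finite third moment. The ergodic theorem gives, almost surely, $\widehat P_N\to P_{H_1}$ pointwise and $\limsup_N\sum\tau^3\widehat P_N\le\sum\tau^3P_{H_1}$. By Scheff\'e's lemma, $\sum\tau^3|\widehat P_N-P_{H_1}|\to0$.

Each $P_H(\tau,n)$ is continuous in $H$, being a ratio of nondegenerate Gaussian orthant probabilities. By Eq.~(\ref{lower}), $|\log P_H(\tau,n)|\le C_n\tau^3$ on $I$. Up to a term independent of $H$, the criterion (\ref{crit}) therefore converges uniformly on $I$ to $-\sum_{n,\tau}P_{H_1}\log P_H$. This function is continuous, and by the first part its only minimizer is $H_1$. $\square$

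\section{Discussion and Conclusion}
\label{sec:discussion}
In this Section the exact results are compared with the description by continuous power laws. The following statement gives a regime in which Eq.~(\ref{pareto}) is exact, and shows that it is not the limit of the full relative cluster entropy.

\begin{theorem}
\label{thm:pareto}
For all $H_1,H_2\in(0,1)$, uniformly in $1\le m\le n/2$,
\begin{equation}
\D_{n,m}=\D_*(H_1,H_2)+O\big(m^{-\delta}+(m/n)^\delta\log^3n\big).
\label{valid}
\end{equation}
On the other hand, there is an absolute constant $C$ such that, for $H_1=1-h$ and $H_2=h$ with $0<h\le1/4$,
\begin{equation}
\lim_{n\to\infty}\D_{n,1}\ge\D_*(H_1,H_2)+\tfrac12\log(1/h)-C .
\label{fail}
\end{equation}
\end{theorem}

\textit{Proof.} By Eq.~(\ref{power}), $p^{(m)}(\tau)=(1-H_1)m^{-1}(\tau/m)^{H_1-2}[1+O(m^{-\delta})]$, and likewise for $q^{(m)}$. Comparing the Riemann sum with its integral gives
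\[
\D_{\infty,m}=\int_1^\infty(1-H_1)u^{H_1-2}\Big[\log\frac{1-H_1}{1-H_2}+(H_1-H_2)\log u\Big]du+O(m^{-\delta}).
\]
The integral equals $\D_*$, and Eq.~(\ref{valid}) follows from Eq.~(\ref{rate}).

For the second claim, all constants are absolute. Let $f(0)=0$ and, for $k\ge1$, either $f(k)=\log k$ or $f(k)=k^\zeta$ with $0<\zeta<1-H$. Summation by parts in Eq.~(\ref{p}) gives
\[
\sum_{\tau\ge1}p_H(\tau)f(\tau)=\sqrt{2\pi}\sum_{k\ge1}M_k\,[2f(k)-f(k-1)-f(k+1)].
\]
The boundary terms vanish because $M_k=O(k^H)$ and, by concavity, $M_{k+1}-M_k\le M_k/k$. We also have
\[
k^H/\sqrt{2\pi}=\E\max(x_0,x_k)\le M_k\le k^H\sqrt{2\log(k+1)} .
\]
The lower bound on $M_k$, with $H=1-h$ and $f=\log$, yields
\[
\sum_\tau p_{1-h}(\tau)\log\tau\ge\sum_{k\ge2}k^{-1-h}-\log2\ge\frac1h-2 .
\]
The upper bound, with $H=h$ and $\zeta=1-2h$, yields
\[
\sum_\tau p_h(\tau)\tau^\zeta\le1+Ch\sum_{k\ge2}k^{-1-h}\sqrt{\log(k+1)}\le Ch^{-1/2}.
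\]
By Jensen's inequality,
\[
\D_{\infty,1}\ge\zeta\sum_\tau p_{1-h}(\tau)\log\tau-\log\sum_\tau p_h(\tau)\tau^\zeta\ge\frac1h-\frac12\log\frac1h-C .
\]
Since $\D_*(1-h,h)=1/h-\log(1/h)+O(1)$, Eq.~(\ref{fail}) follows. $\square$

\medskip
Equation~(\ref{pareto}) is thus recovered when the threshold $m$ diverges no faster than a power of $n$ below one. When all clusters are kept, a positive fraction of them have duration $1,2,\dots$ however large the window is, and the correct limit is Eq.~(\ref{exact}).

The short durations can be made explicit in two cases. For the Brownian model, Kac's formula $M_k=\sum_{j=1}^k(2\pi j)^{-1/2}$ \cite{kac} gives
\[
p_{1/2}(\tau)=\tau^{-1/2}-(\tau+1)^{-1/2}.
\]
For general $H$, the range of three points is half the sum of their mutual distances. Hence $\sqrt{2\pi}M_2=1+2^{H-1}$ and $p_H(1)=1-2^{H-1}$.

The cut-off also differs from its usual model. Fix $s\ge2$. Gaussian concentration on unit intervals shows that $\min_{[0,s]}z_t>-C\sqrt{\log s}$ with probability at least $1/2$. By the comparison used for Eq.~(\ref{cumB}), for large $n$ we have $\min_{1\le t\le sn}\epsilon_t>-2Cn^H\sqrt{\log s}$ with probability at least $1/3$. Lift this event by a plateau with $L=sn$, which takes a shift of norm $O(s^{1-H}\sqrt{\log s})$. Equation~(\ref{cm}) with $y=2$ gives, as $n\to\infty$,
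\[
G(s)\ge\exp\big(-Cs^{2-2H}\log s\big).
\]
This is the order known for Gaussian processes with a spectral singularity at the origin when $H>1/2$ \cite{ffn,ffm}. The function $G$ is convex, and it tends to zero by the proof of Lemma~\ref{lem:tail}, so $G(s)=\int_s^\infty(u-s)G''(u)\,du$. By Eq.~(\ref{F}), $F_H$ therefore cannot decay exponentially when $H>1/2$. This is the range reported for market prices in \cite{cp}.

Several questions remain open. The exponent $\delta$ is far from optimized, and we have no closed form for $F_H$. The estimator $\widehat H_N$ has been shown to be consistent, but its fluctuations have not been determined. Finally, the proofs concern \textit{fBms}. The comparison in Lemma~\ref{lem:cut} uses a causal Gaussian representation and bounds on two derivatives of its kernel, which suggests that it can be adapted to other long-range correlated sequences.

\end{document}
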